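\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\sr}{\operatorname{sr}}

\begin{document}

\title{Sharp bounds for long rainbow arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $T_k$ be the least $t$ for which all equinumerous $t$-colorings of $[tn]$,
whatever the value of $n$, have a rainbow $k$-term arithmetic progression.
Geneson recently showed that $T_k=\Theta(k^2\log k)$, with unspecified
constants. We prove that
$(\gamma-o(1))k^2\log k\leq T_k<\frac12k^2\log k$, where $\gamma>\frac15$ is
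given by a linear program, and that $\gamma$ is the exact constant for colorings
with classes of size $k^{o(1)}$. We also find the asymptotic value of the
sub-Ramsey number for every fixed class size. For classes of size at least
$k^{6\log k}$, we show that the correct order is $k^2\log\log k$.
\end{abstract}

\section{Introduction}

Put $[m]=\{1,\ldots,m\}$. Logarithms are natural, and asymptotic notation refers
to $k\to\infty$. A \emph{$k$-progression} is a $k$-term arithmetic progression
with positive difference. It is \emph{rainbow} if no two of its terms share a
color. A coloring whose classes all have the same size is \emph{equinumerous}.
Let $T_k$ be the least $t\geq1$ such that, for all $n\geq1$, each equinumerous
$t$-coloring of $[tn]$ has a rainbow $k$-progression. To keep track of the class
size, let $t_k(n)$ be the largest $t$ for which some equinumerous $t$-coloring
of $[tn]$ has none. The \emph{sub-Ramsey number} $\sr(n,k)$ is the least $N$
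such that each coloring of $[N]$ with classes of size at most $n$ has a rainbow
$k$-progression. Thus $nt_k(n)<\sr(n,k)$.

The study of $T_k$ began with Jungi\'c, Licht, Mahdian, Ne\v{s}et\v{r}il and
Radoi\v{c}i\'c~\cite{JLMNR}, who placed its order between $k^2$ and $k^3$. After
improvements by Geneson~\cite{G18} and by Balogh, Linz and Mattos~\cite{BLM},
Conlon, Fox and Sudakov~\cite{CFS} obtained $T_k=O(k^2\log k)$.
Geneson~\cite{G26} then proved
\[
 T_k=\Theta(k^2\log k),
\]
disproving the conjecture of~\cite{JLMNR} that the order is $k^2$. Sub-Ramsey
numbers for progressions were studied by Alon, Caro and Tuza~\cite{ACT}. The
best bounds valid for all $n\geq2$ were $\sr(n,k)=\Omega(nk^2)$, due to Fox,
Jungi\'c and Radoi\v{c}i\'c~\cite{FJR}, and $\sr(n,k)=O(nk^2\log k)$
from~\cite{CFS}.

We give explicit constants for $T_k$, and we determine the best constant
exactly when the classes have subpolynomial size. The number $\gamma$ below is
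defined in \eqref{eq:gamma} and satisfies $\frac15<\gamma<\frac13$.

\begin{theorem}\label{thm:main}
For all sufficiently large $k$,
\[
 (\gamma-o(1))k^2\log k\leq T_k<\tfrac12k^2\log k.
\]
Moreover, if $n_0\to\infty$ and $n_0=k^{o(1)}$, then
$\max_{n\leq n_0}t_k(n)=(\gamma+o(1))k^2\log k$.
\end{theorem}

\begin{theorem}\label{thm:fixed}
For every fixed $n\geq2$,
\[
 t_k(n)\sim\gamma\Bigl(1-\frac1n\Bigr)k^2\log k
 \qquad\text{and}\qquad
 \sr(n,k)\sim\gamma(n-1)k^2\log k.
\]
\end{theorem}

For large classes the order of magnitude changes.

\begin{theorem}\label{thm:large}
There are constants $c,C>0$ such that, for all sufficiently large $k$,
\begin{align*}
 t_k(n)&\geq ck^2\log\log k &&(n\geq100),\\
 \sr(n,k)&\leq Cnk^2\log\log k &&(n\geq k^{6\log k}).
\end{align*}
Hence $t_k(n)$ and $\sr(n,k)/n$ are both $\Theta(k^2\log\log k)$ for
$n\geq k^{6\log k}$.
\end{theorem}

We conjecture that $T_k\sim\gamma k^2\log k$, but we do not prove this. What is
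missing is the upper bound for $k^\varepsilon\leq n<k^{6\log k}$, with
$\varepsilon>0$ fixed. In that range we use only the number of monochromatic
pairs, and we obtain the constant $\frac12$. We also have no closed form for
$\gamma$, and our numerical estimates are not optimized.

The upper bounds count monochromatic pairs. Conlon, Fox and Sudakov used the
differences with no prime factor below $k$. We instead weight each difference
according to the sizes of its prime factors, which leads to a linear program.
The construction realizes the dual program. The large sieve and the R\"odl
nibble produce color classes in which nearly every pair is used as efficiently
as possible. The remaining differences are treated with the separation cover
and residue lanes of~\cite{G26}, followed by Hall's theorem.
Theorem~\ref{thm:large} has a separate proof.

\section{Multiplicative packings and covers}

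For $r\geq1$, put
\[
 \Delta_r=\{a\in(0,1]^r:a_1+\cdots+a_r=1\},\qquad
 d\mu=\frac{da_1\cdots da_{r-1}}{r!\,a_1\cdots a_r},
\]
where the single point of $\Delta_1$ has mass $1$. Let $\Delta$ be the disjoint
union of the $\Delta_r$. A point is \emph{generic} if its coordinates are
linearly independent over $\mathbb Q$. Almost every point is generic. For
squarefree $d=p_1\cdots p_r$, put $a(d)=(\log p_i/\log d)_{i\leq r}$. If $w$ is
symmetric, continuous and compactly supported on $\Delta$, the prime number
theorem gives
\begin{equation}\label{eq:pnt}
 \sum_{\substack{1<d\leq x\\ d\text{ squarefree}}}w(a(d))
 =\Bigl(\int w\,d\mu+o(1)\Bigr)\frac{x}{\log x}\qquad(x\to\infty).
\end{equation}

A symmetric Borel function $w:\Delta\to[0,1]$ is \emph{$\sigma$-admissible} if
every finite sequence $b=(b_1,\ldots,b_m)$ of positive reals with sum less than
$\sigma$ satisfies
\[
 \sum_{S\subseteq[m]:\ \sum_{i\in S}b_i=1}w(b_S)\leq1,
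 \qquad\text{where }b_S=(b_i)_{i\in S}.
\]
Define
\begin{equation}\label{eq:gamma}
 \kappa=\sup\Bigl\{\int w\,d\mu:w\text{ is $2$-admissible}\Bigr\},
 \qquad \gamma=\frac{6}{\pi^2\kappa}.
\end{equation}

Call a family $\cF$ of nonempty subsets of $[m]$ \emph{free} if no nonzero
vector supported on a member of $\cF$ lies in the span of the vectors
$\one_{S}-\one_{S'}$ with $S,S'\in\cF$. For example, $\cF$ is free if every
$b_S$ with $S\in\cF$ is a generic point of $\Delta$. The next lemma bounds a
hypergraph Lagrangian. For uniform hypergraphs, Chao and Yu~\cite{CY} obtain the
same bound under a different hypothesis.

\begin{lemma}\label{lem:free}
If $\cF$ is free and $y_1,\ldots,y_m\geq0$ have sum $1$, then
$\sum_{S\in\cF}\prod_{i\in S}(|S|y_i)\leq1$.
\end{lemma}

\begin{proof}
Assume $\cF\neq\emptyset$, fix $\lambda>1$, and let $y$ maximize
$G(y)=\sum_S\prod_{i\in S}(|S|y_i)^\lambda$ on the simplex. It is enough to show
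that $G(y)\leq1$. Delete the coordinates where $y$ vanishes and the sets
containing them. The family remains free.

Choose $S\in\cF$ at random with probability proportional to its term in $G(y)$,
and put $p_i=\Pr(i\in S)$. By Lagrange multipliers, $p$ is a positive multiple
of $y$. Give $\mathbb R^m$ the norm $\|h\|^2=\sum p_ih_i^2$, and put
$q(h)=\E(\sum_{i\in S}h_i)^2$. If $h$ is orthogonal to the all-ones vector
$\one$, then $(y_i(1+sh_i))_i$ stays in the simplex for small $s$. The second
derivative of $G$ along this path is at most zero at $s=0$, which gives
$q(h)\leq\|h\|^2/\lambda$.

Let $R=\max_{S\in\cF}|S|$. By freeness, the space of vectors $h$ for which
$\sum_{i\in S}h_i$ is independent of $S$ projects onto $\mathbb R^S$ for every
$S\in\cF$. Its dimension is therefore at least $R$, so $q$ vanishes on a
subspace of $\one^\perp$ of dimension $R-1$. Hence the trace of $q$ on
$\one^\perp$ is at most $(m-R)/\lambda$. The trace on $\mathbb R^m$ is $m$, and
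$q(\one)/\|\one\|^2=\E|S|^2/\E|S|\leq R$. Thus $m-R\leq(m-R)/\lambda$, and so
$m=R$. Freeness now forces $\cF=\{[m]\}$, and $G(y)\leq1$ by the inequality of
arithmetic and geometric means.
\end{proof}

\begin{lemma}\label{lem:kappa}
We have $1.9<\kappa<3$, and hence $\frac15<\gamma<\frac13$.
\end{lemma}

\begin{proof}
Let $w=1$ on $\Delta_1$, let $w(a)=\prod_i(ra_i/2)$ at generic points of
$\Delta_r$ for $r\geq2$, and let $w=0$ elsewhere. If a sequence with sum less
than $2$ has an entry equal to $1$, no other subsequence has sum $1$. Together
with Lemma~\ref{lem:free}, this shows that $w$ is $2$-admissible. So
$\kappa\geq1+\sum_{r\geq2}(r/2)^r/(r!(r-1)!)>1.9$.

Now let $w$ be any $2$-admissible function. Suppose that $a\in\Delta_r$, that
$y_i=m_ia_i$ with positive integers $m_i$, and that $\sum y_i<2$. Taking $m_i$
copies of each $a_i$ gives $w(a)\leq\prod a_i/\prod y_i$. For $r=2$ and
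$a_1\leq a_2$, the choice $m_1=\lceil1/a_1\rceil$, $m_2=1$ gives $w(a)\leq a_1$.
Hence $\Delta_2$ contributes at most $\log2$.

For $r\geq3$, start with all $m_i=1$. Repeatedly add $1$ to an $m_j$ for which
$y_j$ is least, stopping when this would make the sum at least $2$. At the end,
let $\lambda=y_j$ be the least value. Then $\sum y_i+a_j\geq2$ and
$a_j\leq\lambda$. Also $y_i\leq\lambda+a_i$ for every $i$, and
$y_i\leq2\lambda$ if $m_i\geq2$. If every $y_i$ is at most $2\lambda$, the bound
$x\geq2^{x-1}$ on $[1,2]$ gives
\[
 \prod y_i\geq\lambda^r2^{2/\lambda-1-r}\geq\tfrac12(e\log2/r)^r.
\]
Otherwise some $y_i=a_i$ exceeds $2\lambda$. Then
$2\leq\sum_l y_l+a_j\leq1+(r-1)\lambda$, so $r\geq4$ and
$\prod y_i\geq2(r-1)^{-r}$. Thus $\Delta_r$ contributes at most
\[
 \frac{1}{r!(r-1)!}\max\Bigl\{2\Bigl(\frac{r}{e\log2}\Bigr)^r,\
 \frac{(r-1)^r}{2}\Bigr\}.
\]
This is below $0.673$ for $r=3$ and below $0.283$ for $r=4$, and its sum over
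$r\geq5$ is below $0.33$. Therefore $\kappa<1+0.694+0.673+0.283+0.33<3$.
\end{proof}

A \emph{packing} is a function $W:\mathbb N\to[0,\infty)$ with
$\sum_{j<k,\,j\mid D}W(D/j)\leq1$ for every $D\geq1$. Given $P=P(k)$, call
$\rho$ \emph{attainable} if, for all $\theta_0,\varepsilon>0$, there are
packings with
\[
 \sum_{\theta_1P<d\leq\theta_2P}W(d)
 \geq(\rho-\varepsilon-o(1))(\theta_2-\theta_1)\frac{P}{\log k}
\]
for all fixed $\theta_0\leq\theta_1<\theta_2\leq1$.

\begin{lemma}\label{lem:packing-small}
If $P/k\to\infty$ and $P=k^{1+o(1)}$, then $\kappa$ is attainable.
\end{lemma}

\begin{proof}
By Lusin's theorem, there are a $2$-admissible $w$ and a compact symmetric set
$K\subset\Delta$ such that $\int_Kw\,d\mu>\kappa-\varepsilon$, the restriction
$w|_K$ is continuous, and every point of $K$ is generic and is a Lebesgue point
of $w$. Put
\[
 w_h(a)=\max_{a'\in K}\bigl(w(a')-h|a-a'|\bigr)^+,
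\]
where different $\Delta_r$ are infinitely far apart. For large $h$, these
functions are continuous, at least $w\one_K$, and supported in one compact set.
Put $W_h(d)=w_h(a(d))$ for squarefree $d\in(\theta_0P,P]$, and $W_h(d)=0$
otherwise. By \eqref{eq:pnt}, it suffices to find $h$ such that
$W_h/(1+\varepsilon)$ is a packing for all large $k$.

If there is no such $h$, we obtain violating integers $D$ along a sequence with
$h,k\to\infty$. Replace $D$ by the least common multiple of the contributing
divisors $d=D/j$. Then $D=p_1\cdots p_m\leq kP$ is squarefree and $m$ is
bounded. Passing to a subsequence, assume that $m$ is fixed, that the
contributing divisors are $d_S=\prod_{i\in S}p_i$ for $S$ in a fixed family
$\cF$, and that $\log p_i/\log P\to b_i>0$. Then
\[
 b_S\in K\quad(S\in\cF),\qquad
 \sum_{S\in\cF}w(b_S)\geq1+\varepsilon,\qquad \sum_ib_i\leq2.
\]

Let $V$ be the affine space of all $x\in\mathbb R^m$ with $\sum_{i\in S}x_i=1$
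for each $S\in\cF$. Suppose that $\sum_ix_i=2$ throughout $V$. Then
$\one=\sum c_S\one_S$ with $\sum c_S=2$, so
$\log D=\sum c_S\log d_S=2\log P+O(1)$. This is impossible, since $D\leq kP$ and
$P/k\to\infty$.

Consequently there is a nonempty bounded open set $O\subset V-b$ such that, for
small $s>0$, all points of $b+sO$ are positive and have sum less than $2$. The
image of $V$ in $\mathbb R^S$ is a rational affine space containing the generic
point $b_S$, so it is the whole hyperplane of sum $1$. Since $b_S$ is a Lebesgue
point, the average of $w(x_S)$ over $x\in b+sO$ tends to $w(b_S)$ as $s\to0$.
Admissibility now gives $\sum_Sw(b_S)\leq1$, a contradiction.
\end{proof}

Let $\Phi(x,y)$ count the integers in $[1,x]$ with no prime factor at most $y$.
Uniformly for $x\geq y\geq2$,
\begin{equation}\label{eq:buchstab}
 \Phi(x,y)=\frac{x\,\omega(\log x/\log y)-y}{\log y}
 +O\Bigl(\frac{x}{\log^2y}\Bigr);
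\end{equation}
see~\cite[Chapter~III.6]{Ten}. Buchstab's function $\omega$ is Lipschitz, takes
values in $[\frac12,1]$, and equals $1/u$ for $1\leq u\leq2$.

\begin{lemma}\label{lem:packing-all}
If $P/k\to\infty$, then $11/9$ is attainable.
\end{lemma}

\begin{proof}
Fix a small $\delta>0$ and a constant $C$, large in terms of $\delta$ and
$\theta_0$. Write each $d\in(\theta_0P,P]$ as $s\ell$, where $s$ is the part of
$d$ composed of primes below $k$. Put $W(d)=1$ if $s=1$. Put
\[
 W(d)=\prod_{i=1}^r\frac{r\log p_i}{\log(ks)}
\]
if $s=p_1\cdots p_r\leq k^2$ with $1\leq r\leq4$, every $p_i$ is at least
$k^\delta$, and $|\sum c_i\log p_i|>C$ for every nonzero integer vector with
entries in $[-C,C]$. Such an $s$ is squarefree. In all other cases put $W(d)=0$.

Fix $D$. The divisors $D/j$ of positive weight with $j<k$ have the same $\ell$,
so their values of $s$ differ by factors of at most $1/\theta_0$. If one of
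these values is $1$, it is the only one. Otherwise let $E$ be their least common
multiple. Then $E\leq ks$ for each such $s$, and $E$ has at most $3/\delta$
prime factors. The sets of primes dividing the various $s$ form a free family.
Indeed, a failure of freeness would give a nonzero bounded integer vector $c$,
supported on one of the sets, with $\sum c_i\log p_i$ bounded in terms of
$\delta$ and $\theta_0$. Lemma~\ref{lem:free} with $y_i=\log p_i/\log E$ shows
that $W$ is a packing.

Put $u=\log P/\log k$. Define $g(v)=0$ for $v>2$, and
\[
 g(v)=\sum_{r=1}^4\frac{r^r}{r!(r-1)!}\cdot
 \frac{v^{r-1}-r(v-1)^{r-1}\one_{v>1}}{(1+v)^r}\qquad(0<v\leq2).
\]
Here $(v^{r-1}-r(v-1)^{r-1}\one_{v>1})/(r-1)!$ is the volume of the part of
$(0,1)^r$ with coordinate sum $v$. The condition involving $C$ removes only an
$o(1)$ neighborhood of finitely many hyperplanes through the origin. By the
prime number theorem and \eqref{eq:buchstab}, the sum of $W$ over
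$(\theta_1P,\theta_2P]$ is at least
$(F(u)-O(\delta)-o(1))(\theta_2-\theta_1)P/\log k$, where
\[
 F(u)=\omega(u)+\int_0^{u-1}g(v)\omega(u-v)\,dv+g(u).
\]
The three terms come from $s=1$, from $s,\ell>1$, and from $\ell=1$.

It remains to show that $F\geq11/9$. For $v\leq1$, put $x=v/(1+v)\leq\frac12$.
Then
\[
 g(v)=1+x+\tfrac14x^2-\tfrac{17}{36}x^3-\tfrac{16}9x^4
 \geq1+\tfrac79x\geq1+\tfrac7{18}v,
\]
and $\int_0^1g\geq1+\frac79(1-\log2)>1.238$. For $1<v\leq2$ and $2\leq r\leq4$,
we have $v^{r-1}-r(v-1)^{r-1}\geq v^{r-2}(2-v)$, and $v^{r-2}/(1+v)^r$ is
decreasing. Hence $g(v)\geq0.47(2-v)$ in this range.

If $u=1+z$ with $0<z\leq1$, then
\[
 F(u)\geq\frac1u+\log u+\frac{7z^2}{72}+0.47(1-z)
 \geq1+\frac{2z^2}9+0.47(1-z)\geq\frac{11}9.
\]
If $u\geq2$, put $z=\min\{u-2,1\}$. Using $\omega\geq\frac12$ everywhere and
$\omega(x)\geq\frac12+\frac{2-x}4$ on $[1,2]$, we get
\[
 F(u)\geq\frac{1+1.238+0.235(1-(1-z)^2)}2+\frac{(1-z)^2}8>1.23.\qedhere
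\]
\end{proof}

We turn to covers. For fixed $0<c<\frac12$, a probability distribution $\nu$ on
the positive integers is \emph{$c$-diffuse} if $\nu(E)\leq k^{o(1)}/E$ uniformly
in $E$, and $\nu$ is supported on integers $E\leq k^{2-c}$ with no prime factor
below $k^c$.

\begin{lemma}\label{lem:fractional}
Fix $0<\delta<\frac1{10}$ and $\alpha>0$. For each sufficiently small fixed
$\eta>0$, there are $c>0$ and sets of integers
$\cD_l\subseteq[e^{\eta l},e^{\eta(l+2)}]$ with the following properties for
large $k$. Their union contains every squarefree $d\leq k^{3/2}$ with no prime
factor at most $k^\delta$, and none of their members has a prime factor below
$k^c$. If $Y=e^{\eta l}\asymp k\log k$, then $|\cD_l|\asymp k$, and some
$c$-diffuse $\nu$ satisfies
\[
 \sum_{E:\,d\mid E}\nu(E)\geq\frac1{\tau_l}\quad(d\in\cD_l),
 \qquad\text{where }\tau_l=(1+\alpha)\frac{\kappa\eta Y}{\log k}.
\]
\end{lemma}

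\begin{proof}
Let $\beta>0$ be small in terms of $\alpha$. We claim that, for some
$\sigma\in(1,2)$, every $\sigma$-admissible function supported where all
coordinates are at least $\delta/2$ has integral at most $\kappa+\beta$. This
region has finite measure. If the claim fails, take counterexamples $w_j$ with
$\sigma_j\uparrow2$. By weak compactness in $L^2$ and Mazur's lemma, some
sequence of convex combinations of tails of $(w_j)$ converges almost everywhere.
Its pointwise lower limit is $2$-admissible and has integral at least
$\kappa+\beta$, a contradiction.

Put $r_0=\lceil2/\delta\rceil$, $L=\lceil r_0/\beta\rceil$ and $\xi=\eta/L$. For
primes $p$, put $\iota(p)=\lfloor(\log p)/\xi\rfloor$, and extend $\iota$
additively to products. Call a squarefree integer \emph{rough} if all its prime
factors satisfy $\iota(p)\geq\lfloor(\delta\log k)/\xi\rfloor$. For
$e^{\eta l}\leq k^{3/2}$, let $\cD_l$ consist of the rough $d$ with
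$Ll\leq\iota(d)<L(l+1)$. Such a $d$ has at most $r_0$ prime factors, so it lies
in the stated interval. For $Y\asymp k\log k$, the set $\cD_l$ contains the
primes in $[Y,e^\eta Y)$, and \eqref{eq:buchstab} gives $|\cD_l|=O(k)$.

Put $I=Ll$ and $I'=I+L+r_0$, and call a rough $E$ a \emph{core} if
$\iota(E)\leq\sigma I'$. Cores are at most $k^{\sigma+o(1)}$. Consider the dual
linear programs, in nonnegative variables indexed by cores $E$ and by
$d\in\cD_l$,
\[
 \min\Bigl\{\sum_Ey(E):\sum_{E:\,d\mid E}y(E)\geq1\ \ \forall d\Bigr\}
 =\max\Bigl\{\sum_dW(d):\sum_{d:\,d\mid E}W(d)\leq1\ \ \forall E\Bigr\},
\]
and let $\tau$ be their value. By averaging, take optimal solutions that are
invariant under permutations of the primes preserving $\iota$. The orbit of a
core $E$ has $\gg E/(\log k)^{O(1)}$ members. Hence $\nu=y/\tau$ is $c$-diffuse
for $c=\min\{\delta,2-\sigma\}/2$, and it remains to show that $\tau\leq\tau_l$.

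For $z\in(0,\infty)^r$, put $\widetilde W(z)=W(p_1\cdots p_r)$ if there are
distinct primes with $\iota(p_i)=\lfloor z_i\rfloor$ and product in $\cD_l$. Put
$\widetilde W(z)=0$ otherwise. This function vanishes unless
$I\leq\sum z_i\leq I'$. For $I\leq s\leq I'$, the function
$w_s(a)=\widetilde W(sa)$ vanishes unless all $a_i\geq\delta/2$. It is also
$\sigma$-admissible. Indeed, given $b$ with sum less than $\sigma$, discard the
entries too small to correspond to a rough prime, and choose distinct primes
with $\iota(p_i)=\lfloor sb_i\rfloor$ for the others. Their product is a core,
and its constraint gives the required inequality. Since
$\sum_{\iota(p)=j}1/p\sim1/j$ as $j\to\infty$,
\begin{align*}
 \sum_d\frac{W(d)}d
 &\sim\sum_r\frac1{r!}\int\widetilde W(z)\prod_i\frac{dz_i}{z_i}
 =\int_I^{I'}\frac{ds}s\int w_s\,d\mu\\
 &\leq(\kappa+\beta)\frac{L+r_0}I
 \leq\frac{(\kappa+\beta)(1+\beta)\eta}{\log Y}.
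\end{align*}
Multiplying by $e^{2\eta}Y$ gives $\tau\leq\tau_l$ when $\beta$ and $\eta$ are
small.
\end{proof}

We shall use Geneson's separation cover~\cite[Lemma~4]{G26}, which states the
following. There are absolute constants $J_0$ and $C_1$ such that, whenever
$J_0\leq J\leq X\leq J^2$ and $M$ is prime, there is a set of at most
$C_1X/\log J$ positive integers, none divisible by $M$, that contains a multiple
$D\leq Jd$ of each $d\leq X$ with $M\nmid d$.

\begin{lemma}\label{lem:cheap}
Fix an integer $m_0\geq2$ and $0<\delta<\frac1{10}$. Let $P\asymp k\log k$, and
let $M>k/4$ be prime. For large $k$, there is a set $\cA$ of
$O((1/m_0+\delta)P/\log k)$ positive integers, none divisible by $M$, such that
each $d\leq2P$ with $M\nmid d$ has one of the following properties:
\begin{enumerate}
\item[(i)] some $D\in\cA$ is a multiple of $d$ with $D/d\leq k^{0.9}$;
\item[(ii)] $d=md'$, where $m\leq m_0$, $d'>P/m_0$, and $d'$ has no prime factor
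at most $k^\delta$.
\end{enumerate}
The implied constant is absolute.
\end{lemma}

\begin{proof}
Let $Y=2^im_0\leq2k^\delta$ with $i\geq1$. If $Y\geq J_0$, apply the separation
cover with $J=X=Y$, keep its members that are at most $Y^2$, and multiply them
together in groups of $\lfloor\log k/(8\log Y)\rfloor$. If $Y<J_0$, use the
single number $Y!$. We obtain $O(1+Y/\log k)$ integers, each at most $k^{1/4}$
and prime to $M$, that include a multiple of every $m\leq Y$. Multiply these by
the members of the separation cover with $J=k^{0.6}$ and $X=4P/Y$. The products
give (i) for every $d$ with a divisor in $(Y/2,Y]$. Summing over $i$, the number
of products is
\[
 O\Bigl(\sum_Y\Bigl(1+\frac Y{\log k}\Bigr)\frac P{Y\log k}\Bigr)
 =O\Bigl(\Bigl(\frac1{m_0}+\delta\Bigr)\frac P{\log k}\Bigr).
\]

Suppose now that $d$ has no divisor in $(m_0,k^\delta]$. Write $d=md'$, where
$m$ is the part composed of primes at most $k^\delta$. These primes are at most
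$m_0$. If $m>m_0$, then $m$ has a divisor in $(m_0,m_0^2]$, so in fact
$m\leq m_0$. If $d'>P/m_0$, then (ii) holds. The other $d$ satisfy (i) once we
add $m_0!$ times each member of the separation cover with $J=k^{0.6}$ and
$X=P/m_0$.
\end{proof}

\section{The coloring construction}

In this section $N\asymp k^2\log k$, and implied constants may depend on all
fixed parameters. For a $c$-diffuse $\nu$, put $f(D)=\sum_{E\mid D}E\nu(E)$. By
the divisor bound, $f(D)\leq k^{o(1)}$ for $0<|D|\leq N$. Also
$f(0)\leq k^{2-c}$. For $X\subseteq[N]$, let $X_{E,a}$ be the number of
$x\in X$ with $x\equiv a\pmod E$. The first lemma follows the usual proof of the
Barban--Davenport--Halberstam theorem.

\begin{lemma}\label{lem:equi}
If $\nu$ is $c$-diffuse, $g,h:[N]\to[-1,1]$ and $X\subseteq[N]$, then
\begin{align}
 \sum_{x,y}g(x)h(y)(f(x-y)-1)&=O(N^2k^{-c/2}),\label{eq:cut}\\
 \sum_EE\nu(E)\sum_{a\bmod E}\Bigl(X_{E,a}-\frac{|X|}E\Bigr)^2
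 &=O(N^2k^{-c/2}).\label{eq:variance}
\end{align}
\end{lemma}

\begin{proof}
Put $\nu_q=\sum_{E:\,q\mid E}\nu(E)\leq k^{o(1)}/q$. Then
\[
 f(D)-1=\sum_{q>1}\nu_q\sum_{\substack{a\bmod q\\(a,q)=1}}e^{2\pi iaD/q},
\]
and only $k^c\leq q\leq k^{2-c}$ contribute. The large sieve
inequality~\cite{Mont} states that
\[
 \sum_{q\leq Q}\sum_{\substack{a\bmod q\\(a,q)=1}}
 \Bigl|\sum_{x\leq N}g(x)e^{2\pi iax/q}\Bigr|^2\leq(N+Q^2)\sum_x|g(x)|^2.
\]
By Cauchy--Schwarz, the moduli in $(Q/2,Q]$ contribute at most
$k^{o(1)}(N/Q+Q)N$ to \eqref{eq:cut}. Sum over dyadic $Q$. Taking $g=h=\one_X$
gives \eqref{eq:variance}.
\end{proof}

We need Kahn's fractional form of the Frankl--R\"odl--Pippenger
theorem~\cite{Kahn,KK}. For all $r$ and $\varepsilon>0$, there is $\beta>0$ with
the following property. Suppose that the edges of a hypergraph have size at most
$r$ and carry nonnegative weights. Suppose also that the edges through any
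vertex have total weight at least $1$, and that the edges through any two
vertices have total weight at most $\beta$. Then the vertices can be covered by
a number of edges that is at most $1+\varepsilon$ times the total weight.

\begin{lemma}\label{lem:cliques}
Fix $n\geq2$. Let $\cD\subseteq[Y,Y']$ be a set of integers with no prime factor
below $k^c$, where $Y\asymp k\log k$, $Y'<2Y$ and $|\cD|\asymp k$. Call a
residue class modulo a member of $\cD$ a \emph{line}. Let $\nu$ be $c$-diffuse,
with $\sum_{E:\,d\mid E}\nu(E)\geq1/\tau$ for each $d\in\cD$. Let
$X,X'\subseteq[N]$ be disjoint sets with $|X|,|X'|\gg N$ and
\[
 |X|\geq\frac{2\tau Y'}{n-1}.
\]
Then there are disjoint $n$-subsets of $X$, and $o(N)$ disjoint pairs in $X'$,
such that all but $O(k^{2-c/3})$ lines contain two points of one of these sets.
\end{lemma}

\begin{proof}
There are $O(N)$ lines, each with $O(k)$ points in $[N]$. Form a hypergraph
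whose vertices are the points of $X$ and the lines. A \emph{configuration}
consists of distinct $x_1,\ldots,x_n\in X$ and, for $i<j$, integers $E_{ij}$ in
the support of $\nu$ with $E_{ij}\mid x_i-x_j$. Its edge consists of the $x_i$
and the lines $x_i\bmod d$ with $d\in\cD$ and $d\mid E_{ij}$. These edges have
bounded size. Give the configuration weight
\[
 \frac1{n|X|^{n-1}}\prod_{i<j}E_{ij}\nu(E_{ij}).
\]
The configurations on one tuple $(x_1,\ldots,x_n)$ have total weight
$\prod_{i<j}f(x_i-x_j)/(n|X|^{n-1})$, which is at most $k^{o(1)}N^{1-n}$.

Two given points lie in $O(N^{n-2})$ tuples. A given point and a given line
arise from $O(kN^{n-2})$ tuples. Two given lines, equal or not, arise from
different pairs $\{i,j\}$ in $O(k^3N^{n-3})$ tuples. If two distinct lines arise
from the same pair, then their moduli $d,d'$ are distinct and neither divides
the other. Their least common multiple is then at least $Yk^c$, so there are
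$O(k^{2-2c}N^{n-2})$ such tuples. In every case the total weight is $o(1)$.

We next estimate the weighted degrees. Since $f(0)\leq k^{2-c}$, estimate
\eqref{eq:cut} remains valid when $f(0)$ is replaced by $0$. In a sum over
tuples, we may therefore replace a factor $f(x_i-x_j)\one_{x_i\neq x_j}$ by $1$
at a cost of $N^nk^{-c/2+o(1)}$, provided that the other factors are at most
$k^{o(1)}$ and none depends on both $x_i$ and $x_j$. It follows that the total
weight is $|X|/n+o(N)$, and that the degrees of any set $U$ of points sum to
$|U|+o(N)$.

Let $U$ be a set of lines. Let $m(E,a)=O(1)$ count the lines $a\bmod d$ in $U$
with $d\mid E$. By the preceding bounds, counting a line once for each pair
$\{i,j\}$ that produces it changes its degree by $o(1)$. Remove all the factors
except the one belonging to that pair. The sum of the degrees over $U$ becomes
\[
 \frac{n-1}{2|X|}\sum_EE\nu(E)\sum_{a\bmod E}m(E,a)X_{E,a}^2+o(N).
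\]
We have $X_{E,a}^2\geq(|X|/E)^2-2(|X|/E)\bigl|X_{E,a}-|X|/E\bigr|$. By
Cauchy--Schwarz and \eqref{eq:variance}, the degree sum is therefore at least
\[
 \frac{(n-1)|X|}2\sum_{(a\bmod d)\in U}\frac1d\sum_{E:\,d\mid E}\nu(E)-o(N)
 \geq|U|-o(N).
\]

Take $U$ to be the points, and then the lines, of degree less than $1$. We see
that singleton edges of total weight $o(N)$ raise every degree to at least $1$.
Kahn's theorem gives a cover with at most $|X|/n+o(N)$ edges. No edge contains
more than $n$ points, so the cover has only $o(N)$ singletons and covers points
repeatedly only $o(N)$ times. After deleting $o(N)$ edges, we have disjoint
$n$-subsets of $X$ that serve all but $o(N)$ lines.

As long as an unserved line contains two unused points of $X'$, pair them. This
uses $o(N)$ points. At the end, the unused set has size $\gg N$ and meets each
unserved line at most once. Apply \eqref{eq:variance} to this set and the
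uniform distribution on $\cD$, which is $c$-diffuse. Each unserved line
contributes $\gg k^2$, so there are $O(k^{2-c/3})$ of them.
\end{proof}

For each $d$, cut every residue class modulo $d$ in $[N]$ into runs of
$\lfloor k/2\rfloor$ consecutive terms, discarding an incomplete last run. Call
these runs \emph{segments} of difference $d$. There are $O(N/k)$ of them, and
every $k$-progression of difference $d$ in $[N]$ contains one.

\begin{lemma}\label{lem:hall}
Fix $c>0$, and let $k$ be large. Given $Z\subseteq[N]$ and at most $k^{2-c}$
segments, each with at least $ck$ points in $Z$, there are disjoint pairs in
$Z$, one inside each segment.
\end{lemma}

\begin{proof}
By the divisor bound, two points lie in at most $k^{o(1)}$ segments. If $s$ of
the given segments cover fewer than $2s$ points of $Z$, counting pairs gives
$s\binom{\lceil ck\rceil}2\leq2s^2k^{o(1)}$. Then $s\geq k^{2-o(1)}$, which is
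impossible. Hall's theorem applies to two copies of each segment.
\end{proof}

\section{Proof of the lower bound}

\begin{theorem}\label{thm:lower}
Fix $n\geq2$ and $0<\varepsilon<\frac12$. Let $k$ be sufficiently large, and let
$N$ be a multiple of $n$ with
\[
 \tfrac1{100}k^2\log k\leq N\leq(1-\varepsilon)\gamma(n-1)k^2\log k.
\]
Then $[N]$ has a partition into $n$-sets such that every $k$-progression has two
terms in one set.
\end{theorem}

\begin{proof}
Put $P=N/k$, and fix $\alpha>0$ small in terms of $\varepsilon$. Constants in
$O(\alpha)$ are absolute. We choose disjoint pairs and $n$-sets, and call a
progression \emph{blocked} if it has two terms in one of them.

\emph{Lanes.} This step follows~\cite{G26}. Take a prime $M\in(k/4,k/2)$. Since
$P/\log k\leq nk$, we can fix $m_0$ and $\delta$ so that the set of
Lemma~\ref{lem:cheap} has $|\cA|\leq\alpha M/n$. Choose disjoint pairs of
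residues $\{r_D,r_D+D\}$ modulo $M$, one for each $D\in\cA$. This is possible
greedily because $4|\cA|<M$. Let $\Lambda$ be the set of points of $[N]$ in
these residue classes. Pair $x$ with $x+D$ whenever $x\equiv r_D\pmod M$ and
both lie in $[N]$. If $M\nmid d$, the first $M$ terms of a progression of
difference $d$ meet every class modulo $M$. As $M+k^{0.9}<k$, every progression
whose difference has property (i) is blocked.

\emph{Cells.} Put $H=m_0!$, and fix $\zeta\leq\alpha/m_0$ with $1/\zeta$ an
integer. Split $(0,N]$ into intervals $(zN,(z+\zeta)N]$. A \emph{cell} is the
intersection of one of these intervals with a residue class modulo $H$. Form
disjoint sets $Z_1$ and $Z_2$ by putting each point of $[N]$ independently into
$Z_1$ with probability $\alpha$ and into $Z_2$ with probability $\alpha$. By
Chernoff's inequality, we may assume the following:
\begin{itemize}
\item every segment has at least $\alpha k/10$ points in $Z_1$;
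\item every segment whose difference is prime to $M$ has at least $\alpha k/10$
points in $Z_2\setminus\Lambda$;
\item $|(Z_1\cup Z_2)\setminus\Lambda|\geq\frac32\alpha N$;
\item every cell has at least $(1-O(\alpha))\zeta N/H$ points outside
$\Lambda\cup Z_1\cup Z_2$.
\end{itemize}

\emph{The main sets.} Apply Lemma~\ref{lem:fractional}, with $\eta$ small in
terms of all the previous parameters. Put $\theta_l=e^{\eta l}/P$ and
$\theta_l'=\theta_l-3\zeta$. We use the boundedly many $l$ with
$1/(2m_0)\leq\theta_l\leq2$. For each $i\geq1$ with $i\theta_l'<1$, place a
\emph{mark} $(l,i)$ at $i\theta_l'N$ if $l$ is even, and at $(1-i\theta_l')N$ if
$l$ is odd. Assign this mark to the cell whose interval contains it and whose
residue modulo $H$ is $\lfloor l/2\rfloor+i$.

For each mark, we want to apply Lemma~\ref{lem:cliques} to $\cD_l$ and to sets
$X,X'$ in the assigned cell, where
\[
 |X|=\Bigl\lceil\frac{2\tau_le^{\eta(l+2)}}{n-1}\Bigr\rceil
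 \leq(1+O(\alpha))\frac{2\kappa P^2}{(n-1)\log k}\,\eta\theta_l\theta_l',
 \qquad |X'|=\lfloor\alpha|X|\rfloor.
\]
To see that there is room, fix a cell with interval $(zN,(z+\zeta)N]$, and fix
$i$. The even $l$ for which $(l,i)$ is assigned to this cell lie in one class
modulo $2H$, and $\theta'_{l+2H}-\theta'_l\geq2H\eta\theta_l$. Their total value
of $\eta\theta_l\theta_l'$ is thus at most
\[
 \frac1{2H}\int_{z/i}^{(z+\zeta)/i}\theta\,d\theta+4\eta
 =\frac{\zeta(z+\zeta/2)}{2Hi^2}+4\eta.
\]
For odd $l$ the same bound holds with $1-z-\zeta/2$ in place of $z+\zeta/2$.
Only $i\leq3m_0$ occur. Adding over $i$ and both parities gives at most
$(1+\alpha)\pi^2\zeta/(12H)$, whatever the value of $z$. The number of points
required from the cell is therefore at most
\[
 (1+O(\alpha))\frac{2\kappa P^2}{(n-1)\log k}\cdot\frac{\pi^2\zeta}{12H}
 \leq(1+O(\alpha))(1-\varepsilon)\frac{\zeta N}H.
\]
So we can choose all the sets $X,X'$ to be disjoint and to avoid
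$\Lambda\cup Z_1\cup Z_2$. Apply Lemma~\ref{lem:cliques} to every mark, and call
a line \emph{exceptional} if it is left unserved in one of these applications.

Consider a progression with first term $a$ whose difference $md'$ has property
(ii), with $d'$ squarefree. Then $d'\in\cD_l$ for one of our values of $l$. The
interval spanned by the progression has length at least
$(1-1/k)m\theta_lN$. After removing $\zeta N$ from each end, it still has length
at least $m\theta_l'N$. It therefore contains $m$ marks $(l,i)$ with consecutive
values of $i$, and the cells of these marks lie within the span of the
progression. Since $m\mid H$, one of these cells lies in the class $a\bmod m$.
As $m$ and $d'$ are coprime, every point of this cell on the line $a\bmod d'$ is
a term of the progression. Hence the progression is blocked unless that line is
exceptional.

\emph{The remaining progressions.} There are $k^{1+o(1)}$ segments whose
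difference is divisible by $M$. Use Lemma~\ref{lem:hall} to put a pair from
$Z_1$ in each, and discard the lane pairs that meet these new pairs. A
progression that is still unblocked has difference $d$ prime to $M$, and one of
the following holds.
\begin{enumerate}
\item It contains a discarded pair. Each of the $k^{1+o(1)}$ discarded pairs
allows $k^{o(1)}$ values of $d$, and $O(1)$ segments for each value.
\item We have $d=md'$ as in (ii), with $d'$ not squarefree. There are
$O(Pk^{-\delta})$ such $d$, each with $O(N/k)$ segments.
\item It lies in an exceptional line $a\bmod d'$, and $d=md'$ with $m\leq m_0$.
Each exceptional line contains $O(1)$ segments of these differences.
\end{enumerate}
Thus, for a fixed $c'>0$, there is a list of at most $k^{2-c'}$ segments, with
differences prime to $M$, such that every unblocked progression contains one of
them. Lemma~\ref{lem:hall} blocks them all with pairs from
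$Z_2\setminus\Lambda$.

Apart from the $n$-sets, we have chosen at most $\alpha N/n+o(N)$ pairs, and at
least $\frac32\alpha N-o(N)$ points are unused. Enlarge each pair to an $n$-set
with unused points, and divide the remaining points into $n$-sets.
\end{proof}

Theorem~\ref{thm:lower} gives the lower bounds in Theorem~\ref{thm:fixed}, and
hence the lower bound on $\max_{n\leq n_0}t_k(n)$. For $T_k$, put
$t_0=\lfloor(1-\varepsilon)\gamma(1-1/n)k^2\log k\rfloor$, and let
$1\leq t\leq t_0$. With $s=\lfloor t_0/t\rfloor$, the theorem applies to
$N=nst$, because $t_0/2\leq st\leq t_0$. Merging its sets $s$ at a time gives an
equinumerous $t$-coloring with no rainbow $k$-progression. So $T_k>t_0$. Since
$n$ and $\varepsilon$ are arbitrary, $T_k\geq(\gamma-o(1))k^2\log k$.

\section{Proof of the upper bounds}

Suppose that a coloring of $[N]$ has classes of size at most $n$ and no rainbow
$k$-progression, and put $P=N/k$. Any $kd$ consecutive integers split into $d$
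disjoint $k$-progressions of difference $d$. Hence at least
$d\lfloor P/d\rfloor$ monochromatic pairs have a difference of the form $jd$
with $j<k$. There are at most $N(n-1)/2$ monochromatic pairs, so every packing
$W$ satisfies
\[
 \sum_dW(d)\,d\lfloor P/d\rfloor\leq\frac{N(n-1)}2.
\]
We have
$\int_0^1\theta\lfloor1/\theta\rfloor\,d\theta
=\sum_{i\geq1}\int_0^{1/i}\theta\,d\theta=\pi^2/12$. If $\rho$ is attainable,
approximation from below by step functions shows that the left side can be made
at least $(\pi^2\rho/12-\varepsilon)P^2/\log k$ for any fixed $\varepsilon>0$.
Therefore
\begin{equation}\label{eq:upper}
 N\leq\Bigl(\frac6{\pi^2\rho}+o(1)\Bigr)(n-1)k^2\log k.
\end{equation}

Let $2\leq n\leq k^{o(1)}$ and
$N=\lceil(1+\varepsilon)\gamma(n-1)k^2\log k\rceil$. By
Lemma~\ref{lem:packing-small} we may take $\rho=\kappa$, and then
\eqref{eq:upper} fails. Thus
\[
 \sr(n,k)\leq(\gamma+o(1))(n-1)k^2\log k\qquad(2\leq n\leq k^{o(1)}).
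\]
This completes the proofs of Theorem~\ref{thm:fixed} and of the second assertion
of Theorem~\ref{thm:main}.

Finally, let $t$ be the largest integer below $\frac12k^2\log k$, let $n=n(k)$
be arbitrary, and put $N=tn$. Lemma~\ref{lem:packing-all} allows $\rho=11/9$.
Since $54/(11\pi^2)<\frac12$, inequality \eqref{eq:upper} fails for large $k$.
Hence $T_k\leq t$, which completes the proof of Theorem~\ref{thm:main}.

\section{Large color classes}

We first prove the upper bound of Theorem~\ref{thm:large}. Put $P=N/k$. Call a
positive integer \emph{good} if it equals $jd$, where $j<k$, $P/2<d\leq P$, and
$d$ has no prime factor below $k$. This representation is unique. For bounds
related to the next lemma, on prime sums from two dense sets, see
Mallesham~\cite{Mal}.

\begin{lemma}\label{lem:good}
If $N\geq k^{6\log k}$ and $A\subseteq[N]$ has at least $N/k^3$ elements, then
the proportion of pairs $(x,y)\in A^2$ with $y-x$ good is
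$O(\log\log k/\log k)$.
\end{lemma}

\begin{proof}
Let $\rho$ be this proportion, and put $m=\lceil\log k\rceil$. By H\"older's
inequality,
\begin{equation}\label{eq:holder}
 \rho^m\leq k^3\,\E_{x_1,\ldots,x_m\in A}
 \Pr_{y\in[N]}(\text{every }y-x_i\text{ is good}).
\end{equation}
Call $(x_1,\ldots,x_m)$ \emph{typical} if its entries are distinct and each of
their differences has fewer than $m^2$ distinct prime factors below $k$. The
probability of an atypical tuple is at most
\[
 m^2\Bigl(\frac1{|A|}+\frac{2k^3}{(m^2)!}
 \Bigl(\sum_{p<k}\frac1p\Bigr)^{m^2}\Bigr)\leq e^{-m^2}.
\]
Fix a typical tuple. Split $[N]$ into intervals $I$ with lengths between $P/8$
and $P/4$, and fix one of them. There are numbers $J_i>0$ such that, if $y\in I$
and $y-x_i$ is good, then the part $j_i$ of $y-x_i$ composed of primes below $k$
satisfies $j_i<k$ and $J_i\leq j_i\leq3J_i$.

For such a vector $\mathbf j$, let $\varrho(\mathbf j)$ be the natural density
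of the integers $y$ that have these parts. We claim that at most
$6|I|\varrho(\mathbf j)$ of them lie in $I$. If there are any, they lie in one
class $y_0\bmod J$, where $J=\operatorname{lcm}(j_1,\ldots,j_m)\leq k^m$. Write
$y=y_0+Jz$. The remaining conditions exclude some number $r_p\leq m$ of classes
of $z$ modulo each prime $p<k$, where $r_p<p$, and
$\varrho(\mathbf j)=J^{-1}\prod_{p<k}(1-r_p/p)$. Put $Z=|I|/J$, and put $r_p=0$
for $p\geq k$. The arithmetic form of the large sieve~\cite{Mont} bounds the
number of $z$ by $(2Z+1)/G$, where
\[
 G=\sum_{\substack{q\leq\sqrt Z\\q\text{ squarefree}}}\
 \prod_{p\mid q}\frac{r_p}{p-r_p}.
\]
Let $q$ be a random product that includes each $p$ independently with
probability $r_p/p$. Then $G\prod(1-r_p/p)=\Pr(q\leq\sqrt Z)$. Since
$\E\log q\leq m(\log k+O(1))$ and $\log Z\geq(5-o(1))\log^2k$, Markov's
inequality shows that this probability is at least $\frac12$. The claim follows.

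Let $\cB$ be the set of primes below $k$ that are at most $m^2$ or divide some
$x_i-x_{i'}$ with $i\neq i'$. Then $|\cB|\leq2m^4$, so
$\sum_{p\in\cB}1/p\leq\log\log m+O(1)$. Fix the parts of the $j_i$ composed of
primes in $\cB$. Each remaining part $j_i'$ is then confined to an interval
$[J_i',3J_i']$. For a prime $p<k$ outside $\cB$, the $x_i$ are distinct modulo
$p$. So $p$ divides none of the $y-x_i$ with density $1-m/p$, and $p^e$ divides
a specified one with density $p^{-e}\leq(1+2/m)(1-m/p)p^{-e}$. Each $j_i'$ has
at most $m$ prime factors. The density of the integers $y$ with prescribed
$j_1',\ldots,j_m'$ is therefore at most
\[
 \prod_{p<k,\ p\notin\cB}\Bigl(1-\frac mp\Bigr)\prod_{i=1}^m\frac{e^2}{j_i'}.
\]
The sum of $1/j_i'$ over its interval is at most $3$. The conditions at primes
in $\cB$ are independent of the others, and their densities sum to at most $1$.
Mertens' theorem gives
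$\sum_{\mathbf j}\varrho(\mathbf j)\leq(O(\log m/\log k))^m$. Insert these
bounds in \eqref{eq:holder} and take $m$th roots, noting that
$k^{3/m}\leq e^3$.
\end{proof}

Let $n\geq k^{6\log k}$ and $N=\lceil Cnk^2\log\log k\rceil$, and suppose that a
coloring of $[N]$ with classes of size at most $n$ has no rainbow
$k$-progression. By merging small classes, we find $O(N/n)$ sets of size $n$
such that every class lies in one of them. By \eqref{eq:buchstab}, there are
$\gg P/\log k$ integers $d\in(P/2,P]$ with no prime factor below $k$. Each
accounts for at least $d$ monochromatic pairs with good difference, and no pair
is counted twice. Lemma~\ref{lem:good} gives
\[
 \frac{P^2}{\log k}\ll\frac Nn\cdot n^2\cdot\frac{\log\log k}{\log k},
\]
which is false when $C$ is large. This proves the upper bound.

For the lower bound we use a periodic structure.

\begin{lemma}\label{lem:periodic}
For large $k$, there are an integer $Q\asymp k^2\log\log k$ and a graph on
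$\mathbb Z/Q\mathbb Z$ with the following properties. Its components have at
most $10$ vertices, and at most $(\frac14+o(1))Q$ vertices are not isolated.
Every $k$-progression of integers has two terms that are adjacent modulo $Q$ or
three terms that are congruent modulo $Q$.
\end{lemma}

\begin{proof}
Put $z=\frac1{20}\log k$ and
$L=\operatorname{lcm}(1,\ldots,\lfloor z\rfloor)\leq k^{1/10}$. Take distinct
primes $M_1,M_2\in(\sqrt k/4,\sqrt k/2)$, and put $M=M_1M_2$. For a small
constant $c_0>0$, choose
\[
 V=2^aM_1L\in(k/8,k/4],\qquad
 R=2^bM_2L\in(\tfrac12c_0k\log\log k,\,c_0k\log\log k],
\]
and put $Q=VR$. If $jd\equiv0\pmod Q$ for some $1\leq j\leq k/4$, then every
$k$-progression of difference $d$ has three congruent terms. We consider only
the other $d$ from now on.

Let $\cA$ consist of the residues of two kinds: $Vy$, where $1\leq y<R$,
$M_2\nmid y$, and $y$ has no prime factor at most $\sqrt z$; and $Ly$, where
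$1\leq|y|\leq R/\sqrt z$. None is divisible by $M$. By Mertens' theorem,
$|\cA|=O(R/\log\log k)$, so $|\cA|\leq M/8$ if $c_0$ is small.

We claim that each $d$ prime to $M$ has $jd\in\cA$ modulo $Q$ for some
$1\leq j\leq k/4$. Put $g=\gcd(d,L)$. If $g\leq\sqrt z$, then no prime
$p\leq\sqrt z$ divides $d/g$, since $pg\mid L$. These primes and $M_2$ divide
$R$, so $j=V/g$ works. If $g>\sqrt z$, Dirichlet's approximation theorem gives
$1\leq j'\leq kg/(4L)$ and $y$ with
\[
 j'd/g\equiv y\pmod{Q/L},\qquad |y|\leq\frac{4Q}{kg}\leq\frac R{\sqrt z}.
\]
Then $j=j'L/g\leq k/4$ satisfies $jd\equiv Ly\pmod Q$, and $y\neq0$ by our
assumption on $d$. This proves the claim.

Choose disjoint pairs $\{r_D,r_D+D\}$ modulo $M$ for $D\in\cA$, and join $x$ to
$x+D$ whenever $x\equiv r_D\pmod M$. This matching covers at most $Q/4$
residues. Since $M<k/4$, it has an edge in every $k$-progression whose
difference is prime to $M$.

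If $M_i\mid d$, Dirichlet's theorem gives $j\leq k/4$ with
$jd\equiv M_iy\pmod Q$ and $1\leq|y|\leq R/M_i$. For each of these
$k^{1/2+o(1)}$ residues $D=M_iy$ and each $x$, add the edge $\{x,x+D\}$
independently with probability $100(\log k)/k$. The first $\lfloor k/4\rfloor$
terms of a progression of difference $d$ are distinct modulo $Q$, so it receives
no edge with probability at most $k^{-20}$. There are only $Q^2$ progressions
modulo $Q$ to consider. The expected number of added edges is
$Qk^{-1/2+o(1)}$. After the matching is contracted, the expected number of trees
with five edges is at most $Q(k^{-1/2+o(1)})^5=o(1)$. Hence some outcome has all
the required properties.
\end{proof}

Put $t=\lfloor Q/100\rfloor$, let $n\geq100$, and put $N=tn\geq Q/2$. Each
residue class modulo $Q$ has at most $N/Q+1\leq n/50$ points in $[N]$. The
nonisolated residues account for at most $0.51N$ points. Take the nontrivial
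components in turn, and give all the points of each to whichever of $t$ colors
has been used least so far. No color is then used more than
$0.51n+n/5<3n/4$ times.

List the remaining points one residue class after another, and use them in this
order to fill the colors, one at a time, to size $n$. Each color takes more than
$n/4$ of these points, so every residue class meets at most two colors. Two
adjacent terms of a progression have the same color, and so do two of any three
congruent terms. By Lemma~\ref{lem:periodic}, there is no rainbow
$k$-progression. Thus $t_k(n)\geq\lfloor Q/100\rfloor$, which completes the
proof of Theorem~\ref{thm:large}.

\end{document}
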